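\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Sy}{\mathscr{E}}
\newcommand{\amcm}{\mathscr{AM}\text{-}\mathscr{CM}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[First passage locations: a short proof]{A short proof of the characterisation of first passage locations for diagonal random walks}
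\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wszo\l a recently determined which distributions occur as first passage locations of diagonal random walks on $\Z^2$ with level-dependent transition probabilities. We give a short proof of both directions of this theorem, with the same starting level. Beyond elementary probability and complex analysis, we use only Hausdorff's moment theorem and the fact that $1/(tS(t))$ is a Stieltjes function whenever $S$ is a nonzero one. The walk is constructed by matching the masses of two measures, and its first passage location is identified by optional stopping.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Bondesson \cite{bondesson} described all first passage time distributions of birth-and-death chains in terms of sums and mixtures of geometric variables. Wszo\l a \cite{fpl,char} extended this description to \emph{diagonal random walks}. These are Markov chains $(X_k,Y_k)$ on $\Z^2$ which, when $Y_k=n$, jump by $(1,1)$, $(-1,1)$, $(-1,-1)$, $(1,-1)$ with respective probabilities $p_{n,1},p_{n,2},p_{n,3},p_{n,4}$, adding up to one. We call $Y_k$ the level and write $\tau_n$ for the hitting time of level $n$. The object of study is
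\[
 F_y(x)=\E^{(0,y)}\bigl[x^{(X(\tau_0)-y)/2}\,\ind_{\tau_0<\infty}\bigr],
 \qquad x\in\T=\{x\in\C:|x|=1\}.
\]
A sequence $(a(k):k\in\Z)$ is called $\amcm$ if both $(a(k):k\geq0)$ and $(a(-k):k\geq0)$ are completely monotone. Our aim is a new proof of the following result.

\begin{theorem}[Wszo\l a {\cite[Theorem 1.1]{char}}]
\label{thm:main}
Consider functions on $\T$ of the form
\begin{equation}
\label{eq:main}
 F(x)=G(x)\prod_{k=1}^{A}\frac{1-q_k}{1-q_kx}\prod_{k=1}^{B}\frac{1-r_k}{1-r_kx^{-1}}\prod_{k=1}^{C}(1-\beta_k+\beta_kx^{-1}),
\end{equation}
where $A,B,C\geq0$ are integers, $q_k,r_k\in(0,1)$, $\beta_k\in(0,1]$, and $G$ is the generating function of an $\amcm$ sequence with $G(1)\leq1$.
\begin{enumerate}
\item[(a)] If $B\leq C$ and $y=2A+B+C+1$, then $F=F_y$ for some diagonal random walk.
\item[(b)] For any diagonal random walk and any $y\geq1$, the function $F_y$ is either zero or of the form \eqref{eq:main} with $B\leq C$.
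\end{enumerate}
\end{theorem}

The only earlier proof known to us is spread over two papers. In \cite{char}, the factor $G$ is expanded into a continued fraction. One step of the expansion requires a study of the shape of $G$ on $(-\infty,0)$ and two auxiliary Pick functions, each in both its integral and its exponential representation. Convergence is then proved with truncated fractions, a contraction estimate and Vitali's theorem. Both this last argument and part~(b) depend on the theory of interlacing rational functions developed in \cite{fpl}.

We use none of these tools, and no result of \cite{fpl,char}. Both parts of the theorem come from one observation: up to sign, the reciprocals of $\amcm$ generating functions are generating functions of sequences with completely monotone tails (Proposition~\ref{prop:reciprocal}). Given this, a step of the continued fraction amounts to making two total masses equal, which the intermediate value theorem does (Lemma~\ref{lem:division}). Convergence follows from optional stopping and the gambler's ruin formula (Proposition~\ref{prop:level:one}). In part~(b), an induction on the number of levels replaces interlacing (Proposition~\ref{prop:green}).

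Several ingredients are borrowed. The form of the recurrence \eqref{eq:step}, the transition probabilities \eqref{eq:probs} and the blocks in the proof of part~(a) are those of \cite{char}, where Bondesson's barrier construction is adapted. The Laurent polynomials in the proof of part~(b) appear in \cite{fpl}. When its parameter $\gamma$ is always zero, \eqref{eq:step} generates Wall's continued fraction for completely monotone sequences \cite{wall}. The classes of sequences that we use were studied by Kwa\'snicki and Wszo\l a \cite{bss,toeplitz}. Proposition~\ref{prop:reciprocal} is in the spirit of Kaluza's work on reciprocal power series \cite{kaluza}. A continuous counterpart of one of its implications is Lemma~3.1 in Kwa\'snicki's paper \cite{poisson}, where $\amcm$ measures are realised as hitting distributions of diffusions. Finally, dividing a measure by a polynomial and adding an atom, as in Lemma~\ref{lem:division}, is the Geronimus transformation familiar from the theory of orthogonal polynomials.

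\subsection{Organisation}

Section~\ref{sec:rw} records two path decompositions, and Section~\ref{sec:amcm} describes reciprocals of $\amcm$ generating functions. The three tools listed above are proved in Section~\ref{sec:tools} and combined in Section~\ref{sec:proof}. Section~\ref{sec:discussion} contains an example and two by-products.

\section{Random walks}
\label{sec:rw}

Let $Z_k=(X_k+Y_k-X_0-Y_0)/2$. This process gains $1$ at a jump $(1,1)$, loses $1$ at a jump $(-1,-1)$, and otherwise stays put. For the walk started at $(0,y)$ we have $Z(\tau_0)=(X(\tau_0)-y)/2$. Accordingly, we give the steps $n\to n+1$ and $n\to n-1$ the weights
\[
 u_n(x)=p_{n,1}x+p_{n,2},\qquad d_n(x)=p_{n,3}x^{-1}+p_{n,4}.
\]
A \emph{path} is a finite nearest-neighbour sequence of levels, and its weight is the product of the weights of its steps. The total weight of a set of paths is a Laurent series with nonnegative coefficients, so it converges absolutely on $\T$ if it is finite at $x=1$. In particular, $F_y$ is the total weight of the paths from $y$ to $0$ that visit $0$ only at the end.

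Let $J$ be the set of those $n\geq1$ for which none of $d_1,\ldots,d_n$ is the zero function. For an interval of levels $I\subseteq J$ and $n\in I$, the \emph{Green function} $K_n^I$ is the total weight of the paths from $n$ to $n$ that stay in $I$, including the trivial path. For $n\notin I$ we put $K_n^I=0$. The number $K_n^I(1)$ is the expected number of visits to $n$ before leaving $I$. It is finite, because from $n$ the walk goes straight down to $0$ with positive probability.

Let $n\in I$, and let $I^+$ and $I^-$ be the parts of $I$ strictly above and strictly below $n$. Splitting a path into excursions from $n$ gives $K_n^I=1+R+R^2+\ldots$, where
\begin{equation}
\label{eq:excursion}
 R=u_nd_{n+1}K_{n+1}^{I^+}+d_nu_{n-1}K_{n-1}^{I^-}.
\end{equation}
Hence $R(1)<1$ and $K_n^I=1/(1-R)$.

Suppose now that $F_y\neq0$. A path of nonzero weight that contributes to $F_y$ stays in $J$ until its final step, since on the way from a level $n$ to $0$ it uses each of $d_n,\ldots,d_1$. Cutting it at its last visits to $y,y-1,\ldots,1$, we obtain
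\begin{equation}
\label{eq:last:exit}
 F_y=K_y^J\,\prod_{n=1}^{y-1}L_n\,\prod_{n=1}^{y}d_n,
 \qquad\text{where } L_n=K_n^{\{1,\ldots,n\}}.
\end{equation}

\section{\texorpdfstring{$\amcm$}{AM-CM} sequences and their generating functions}
\label{sec:amcm}

Write $\Delta a(k)=a(k+1)-a(k)$. A sequence $(a(k):k\geq0)$ is \emph{completely monotone} if $(-1)^j\Delta^ja(k)\geq0$ for all $j,k\geq0$. We take two classical facts for granted.

The first is Hausdorff's theorem \cite{hausdorff}: a sequence is completely monotone if and only if $a(k)=\int s^k\mu(ds)$ for a finite nonnegative measure $\mu$ on $[0,1]$, with $0^0=1$.

The second concerns \emph{Stieltjes functions}, that is, functions
\begin{equation}
\label{eq:stieltjes}
 S(t)=\int_{[0,\infty]}\frac{1+\xi}{\xi+t}\,\sigma(d\xi),\qquad t\in\C\setminus(-\infty,0],
\end{equation}
where $\sigma$ is a finite nonnegative measure and the integrand equals $1$ at $\xi=\infty$. These functions are holomorphic. \emph{For every nonzero Stieltjes function $S$ there is a Stieltjes function $S^*$ such that $tS(t)S^*(t)=1$}; see \cite[Theorems 6.2 and 7.3]{ssv}.

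Let $\G$ be the set of generating functions $\sum_k a(k)x^k$, $x\in\T$, of summable $\amcm$ sequences. We allow any total mass, including zero. Let $\Sy$ be the set of functions
\begin{equation}
\label{eq:symbol}
 \psi(x)=\kappa+\sum_{k\neq0}b(k)(1-x^k),\qquad x\in\T,
\end{equation}
where $\kappa\geq0$ and both \emph{tails} $(b(k):k\geq1)$ and $(b(-k):k\geq1)$ are summable and completely monotone. Note that $\re\psi\geq\psi(1)=\kappa$ on $\T$. By Hausdorff's theorem, the admissible tails are exactly those given by
\begin{equation}
\label{eq:rho}
 b(\pm k)=\int_{[0,1)}s^{k-1}\rho_\pm(ds)\quad(k\geq1),
 \qquad\text{with }\int_{[0,1)}\frac{\rho_\pm(ds)}{1-s}<\infty.
\end{equation}
We abbreviate $Q(x)=(1-x)(1-x^{-1})$.

\begin{lemma}
\label{lem:dual}
Every nonzero $\psi\in\Sy$ agrees on $\T\setminus\{1\}$ with a holomorphic function on $\C\setminus[0,\infty)$ which has no zeros. Moreover, $\psi\psi^*=Q$ for some $\psi^*\in\Sy$.
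\end{lemma}

\begin{proof}
Inserting \eqref{eq:rho} into \eqref{eq:symbol} and summing the geometric series, we get $\psi(x)=(1-x)S(-x)$ on $\T\setminus\{1\}$, where
\[
 S(t)=\frac{\kappa}{1+t}+\int_{[0,1)}\frac{1}{1+st}\,\frac{\rho_+(ds)}{1-s}+\int_{[0,1)}\frac{1}{s+t}\,\frac{\rho_-(ds)}{1-s}.
\]
This is the general form of a Stieltjes function: the three terms are the contributions to \eqref{eq:stieltjes} of $\xi=1$, of $\xi=1/s\in(1,\infty]$ and of $\xi=s\in[0,1)$. Therefore $S^*$ corresponds in the same way to some $\psi^*\in\Sy$. The identity $tS(t)S^*(t)=1$ shows that $S$ has no zeros and that $\psi(x)\psi^*(x)=-(1-x)^2/x=Q(x)$.
\end{proof}

\begin{proposition}
\label{prop:reciprocal}
The map $G\mapsto1/G$ is a bijection from $\G\setminus\{0\}$ onto $\{\psi\in\Sy:\psi(1)>0\}$.
\end{proposition}

\begin{proof}
Let $G$ be the generating function of any summable real sequence $a$. The function $QG$ vanishes at $1$, and the coefficient of $x^k$ in $-QG$ is $a(k-1)-2a(k)+a(k+1)$. A one-sided sequence that tends to zero is completely monotone if and only if its second difference is. Indeed, a convex sequence tending to zero is nonincreasing and nonnegative. It follows that
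\begin{equation}
\label{eq:second:difference}
 G\in\G\quad\Longleftrightarrow\quad QG\in\Sy.
\end{equation}

If $G\in\G\setminus\{0\}$, apply Lemma~\ref{lem:dual} to $\psi=QG$. We get $G\psi^*=1$ on $\T\setminus\{1\}$, and on all of $\T$ by continuity. Thus $1/G\in\Sy$, and $1/G(1)>0$.

Conversely, let $\psi$ be given by \eqref{eq:symbol} with $\kappa>0$. Then $\psi$ is the constant $\kappa+\sum_{k\neq0}b(k)$ minus the generating function of a nonnegative sequence of strictly smaller mass. Expanding in a geometric series, we see that $G=1/\psi$ is the generating function of a summable nonnegative sequence. Since $QG=\psi^*\in\Sy$, \eqref{eq:second:difference} gives $G\in\G$.
\end{proof}

\section{Tools}
\label{sec:tools}

\subsection{Transformation of generating functions}

For $\gamma\in[0,1]$ let
\[
 T_\gamma(x)=x(1-\gamma+\gamma x^{-1})^2=(1-\gamma)^2x+2\gamma(1-\gamma)+\gamma^2x^{-1}.
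\]

\begin{lemma}
\label{lem:division}
For every $\psi\in\Sy$ there are $\gamma\in[0,1]$ and $V\in\G$ such that
\[
 \psi=\psi(1)+V(1)-T_\gamma V.
\]
\end{lemma}

\begin{proof}
Let $b$ and $\rho_\pm$ be as in \eqref{eq:symbol} and \eqref{eq:rho}. We look for $\gamma$ and nonnegative measures $\mu_\pm$ on $[0,1)$ \emph{of equal finite mass} such that
\begin{equation}
\label{eq:mu}
 (1-\gamma+\gamma s)^2\mu_+(ds)=\rho_+(ds),\qquad(\gamma+(1-\gamma)s)^2\mu_-(ds)=\rho_-(ds).
\end{equation}
Dividing $\rho_\pm$ by these two polynomials produces measures of masses
\[
 m_+(\gamma)=\int\frac{\rho_+(ds)}{(1-\gamma+\gamma s)^2},\qquad m_-(\gamma)=\int\frac{\rho_-(ds)}{(\gamma+(1-\gamma)s)^2}.
\]
Here $m_+$ is finite on $[0,1)$ and $m_-$ is finite on $(0,1]$. By dominated and monotone convergence, $m_+-m_-$ is a continuous map from $[0,1]$ to $[-\infty,\infty]$. If it has a zero, we take this zero for $\gamma$. Otherwise it has constant sign. If it is positive, we take $\gamma=0$ and make up the missing mass of $\mu_-$ with an atom at $s=0$. This does not affect \eqref{eq:mu}, where $\mu_-$ is then multiplied by $s^2$. If it is negative, we take $\gamma=1$ and add the atom to $\mu_+$.

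Since the masses agree, the formulas $v(\pm k)=\int s^k\mu_\pm(ds)$, $k\geq0$, are consistent at $k=0$ and define an $\amcm$ sequence. By \eqref{eq:mu},
\[
 (1-\gamma)^2v(k-1)+2\gamma(1-\gamma)v(k)+\gamma^2v(k+1)=b(k)\qquad\text{for all }k\neq0.
\]
The left-hand side, summed over all $k\in\Z$, equals $\sum_kv(k)$, so $v$ is summable. Let $V$ be its generating function. The coefficient of $x^k$ in $T_\gamma V$ is $b(k)$ for $k\neq0$, and $T_\gamma(1)=1$. Hence $V(1)-T_\gamma V=\sum_{k\neq0}b(k)(1-x^k)=\psi-\psi(1)$.
\end{proof}

\begin{proposition}
\label{prop:step}
Let $G\in\G$ and $0<G(1)\leq1$. There are $\lambda\geq0$, $\gamma\in[0,1]$ and $\tilde G\in\G$ with $\tilde G(1)\leq1$, and with $\tilde G=0$ if $\lambda=0$, such that
\begin{equation}
\label{eq:step}
 1/G=1+\lambda(1-T_\gamma\tilde G).
\end{equation}
Furthermore, for $x\in\T$,
\begin{equation}
\label{eq:decay}
 |G(x)|\leq\frac{1}{1+c\lambda},\qquad\text{where }c=\frac{1-\re x}{4}.
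\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:reciprocal}, Lemma~\ref{lem:division} applies to $\psi=1/G$. It gives $1/G=1+\lambda-T_\gamma V$ with $\lambda=1/G(1)-1+V(1)\geq V(1)$. Take $\tilde G=V/\lambda$, or $\tilde G=0$ if $\lambda=0$.

Either $\tilde G=0$ or $\re(1/\tilde G)\geq1/\tilde G(1)\geq1$, and in both cases $|2\tilde G-1|\leq1$ on $\T$. Also $|T_\gamma|\leq1$ and $\re T_\gamma=1-(\gamma^2+(1-\gamma)^2)(1-\re x)\leq1-2c$. Therefore
\[
 2\re(T_\gamma\tilde G)=\re T_\gamma+\re\bigl(T_\gamma(2\tilde G-1)\bigr)\leq2-2c,
\]
and \eqref{eq:step} yields $\re(1/G)\geq1+c\lambda$.
\end{proof}

\subsection{Passage from level one}

\begin{proposition}
\label{prop:level:one}
If $G\in\G$ and $G(1)\leq1$, then $G=F_1$ for some diagonal random walk.
\end{proposition}

\begin{proof}
\textit{Step 1: the walk.} Put $G_1=G$ and $\gamma_1=0$. If $G_n\neq0$, let $\lambda_n$, $\gamma_{n+1}$, $G_{n+1}$ be obtained from $G_n$ by Proposition~\ref{prop:step}, and put $g_n=1/(1+\lambda_n)$. If $G_n=0$, put $g_n=\gamma_{n+1}=0$ and $G_{n+1}=0$. With $w_n(x)=1-\gamma_n+\gamma_nx^{-1}$, we have in both cases
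\begin{equation}
\label{eq:recurrence}
 G_n=g_n+(1-g_n)\,xw_{n+1}^2\,G_{n+1}G_n.
\end{equation}
Define the transition probabilities at levels $n\geq1$ by
\begin{equation}
\label{eq:probs}
 u_n=(1-g_n)\,xw_{n+1},\qquad d_n=g_nw_n,
\end{equation}
and start the walk at $(0,1)$. The levels with $g_n>0$ form an initial segment. From these the walk can go straight down to $0$, and from the others it goes straight up. Thus $\tau_0\wedge\tau_N$ is almost surely finite for every $N\geq2$.

\textit{Step 2: a martingale.} Fix $x\in\T\setminus\{1\}$, and let $h_n=\prod_{j=1}^nw_j(x)G_j(x)$, so that $h_0=1$, $h_1=G(x)$ and $|h_n|\leq1$. Multiplying \eqref{eq:recurrence} by $w_nh_{n-1}$ gives $h_n=d_nh_{n-1}+u_nh_{n+1}$ for $n\geq1$. This says that $x^{Z_k}h_{Y_k}$, stopped at $\tau_0$, is a bounded martingale. By optional stopping at $\tau_0\wedge\tau_N$,
\begin{equation}
\label{eq:error}
 \bigl|G(x)-\E\bigl[x^{Z(\tau_0)}\ind_{\tau_0<\tau_N}\bigr]\bigr|\leq|h_N|\,\pr(\tau_N<\tau_0).
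\end{equation}
As $N\to\infty$, the expectation on the left tends to $F_1(x)$.

\textit{Step 3: the error term.} If some $G_n$ is zero, then $h_N=0$ for large $N$. Otherwise every $\lambda_n$ is positive, and it is the ratio of the probabilities of moving up and down from level $n$. By \eqref{eq:decay} and the gambler's ruin formula,
\begin{equation}
\label{eq:two:bounds}
 |h_N|\leq\prod_{n=1}^{N-1}\frac{1}{1+c\lambda_n},\qquad
 \pr(\tau_N<\tau_0)=\biggl(\sum_{j=0}^{N-1}\frac{1}{\lambda_1\cdots\lambda_j}\biggr)^{-1}\leq\prod_{n=1}^{N-1}\lambda_n,
\end{equation}
with $c>0$. The first product tends to zero if $\sum_n\lambda_n=\infty$, and the second if $\sum_n\lambda_n<\infty$. Both factors on the right of \eqref{eq:error} are at most $1$, so their product tends to zero in every case. Hence $F_1=G$ on $\T\setminus\{1\}$, and by continuity on $\T$.
\end{proof}

\subsection{Green functions}

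\begin{proposition}
\label{prop:green}
For any diagonal random walk, any interval $I\subseteq J$ and any $n\in I$, we have $K_n^I\in\G$.
\end{proposition}

\begin{proof}
For finite $I$ we use induction on its size. Each of the two Green functions in \eqref{eq:excursion} is zero or belongs to a smaller interval, so it lies in $\G$. It is multiplied by a nonnegative combination of $x^{-1}$, $1$ and $x$. An $\amcm$ sequence shifted by at most one place has completely monotone tails on $k\geq1$ and $k\leq-1$. Hence so does the sequence of coefficients of $R$. Since $R(1)<1$, the function $1-R$ is in $\Sy$ and is positive at $1$. By Proposition~\ref{prop:reciprocal}, $K_n^I=1/(1-R)\in\G$.

For infinite $I$, the coefficients of $K_n^I$ are summable, and they are the limits of those of $K_n^{I\cap[1,N]}$ as $N\to\infty$. The inequalities defining complete monotonicity pass to the limit.
\end{proof}

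\section{Proof of the main result}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
At the levels $n\geq y$ use the walk of Proposition~\ref{prop:level:one}, shifted up by $y-1$. The first passage from $y$ to $y-1$ then has total weight $G$.

Divide the remaining $y-1=2(A+B)+(C-B)$ levels into $A+B$ blocks of two levels and $C-B$ blocks of one level. Put $u_n=0$ at the top level of each block, so that the walk never returns to a block it has left, nor to level $y$. Then $F_y$ is the product of $G$ and of the weights of crossing the individual blocks downwards.

The crossing weight of a block $\{n\}$ is $d_n$. We use these blocks for the factors $1-\beta_k+\beta_kx^{-1}$ with $B<k\leq C$. The crossing weight of a block $\{n-1,n\}$ is $d_nd_{n-1}/(1-u_{n-1}d_n)$. For $k\leq A$, the choice
\[
 d_n=1,\qquad u_{n-1}=q_kx,\qquad d_{n-1}=1-q_k
\]
makes it equal to $(1-q_k)/(1-q_kx)$. For $k\leq B$, the choice
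\[
 d_n=1-\beta_k+\beta_kx^{-1},\qquad u_{n-1}=\frac{r_k}{\beta_k+r_k(1-\beta_k)},\qquad d_{n-1}=\frac{\beta_k(1-r_k)}{\beta_k+r_k(1-\beta_k)}
\]
makes it equal to $(1-\beta_k+\beta_kx^{-1})(1-r_k)/(1-r_kx^{-1})$. Each factor of \eqref{eq:main} has now been used exactly once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Assume that $F_y\neq0$, so that \eqref{eq:last:exit} holds. Let $D_n=1/(L_1\cdots L_n)$ for $0\leq n<y$. We have $L_1=1$, and $1/L_n=1-u_{n-1}d_nL_{n-1}$ for $n\geq2$ by \eqref{eq:excursion}. Thus
\begin{equation}
\label{eq:D}
 D_0=D_1=1,\qquad D_n=D_{n-1}-u_{n-1}d_nD_{n-2},
\end{equation}
and $D=D_{y-1}$ is a Laurent polynomial with $D(1)>0$.

By Propositions~\ref{prop:green} and~\ref{prop:reciprocal}, every $1/L_n$ belongs to $\Sy$ and is positive at $1$. Lemma~\ref{lem:dual} and the identity theorem show that $D$ has no zeros in $\C\setminus[0,\infty)$. Denoting its zeros in $(1,\infty)$ by $1/q_k$ and its zeros in $(0,1)$ by $r_k$, we get
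\[
 D(x)=D(1)\,x^{j}\prod_{k=1}^{A}\frac{1-q_kx}{1-q_k}\prod_{k=1}^{B}\frac{1-r_kx^{-1}}{1-r_k}
\]
for some integer $j$. The functions $1/L_n$, $1-q_kx$ and $1-r_kx^{-1}$ have positive real part on $\T$, so their winding numbers about $0$ vanish. Hence $j=0$.

Let $C$ be the number of levels $n\in\{1,\ldots,y\}$ with $p_{n,3}>0$. At these levels $d_n/d_n(1)=1-\beta+\beta x^{-1}$ for some $\beta\in(0,1]$, and at the other levels $n\leq y$ we have $d_n/d_n(1)=1$. Consequently, \eqref{eq:last:exit} is a representation of the form \eqref{eq:main}, with
\[
 G=\frac{d_1(1)\cdots d_y(1)}{D(1)}\,K_y^J.
\]
Here $G\in\G$ by Proposition~\ref{prop:green}, and $G(1)=F_y(1)\leq1$.

Finally, since $j=0$, the lowest power of $x$ in $D$ is $x^{-B}$. The coefficient $u_{n-1}d_n$ in \eqref{eq:D} contains $x^{-1}$ only if $p_{n,3}>0$. By induction, $B\leq\sum_{n=2}^{y-1}\ind_{p_{n,3}>0}\leq C$.
\end{proof}

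\section{Discussion and examples}
\label{sec:discussion}

\begin{example}
Let $G(x)=(1-s)^2/((1-sx)(1-sx^{-1}))$ with $s\in(0,1)$, which corresponds to the symmetric two-sided geometric distribution. Then $1/G=1+b(1-x)+b(1-x^{-1})$ with $b=s/(1-s)^2$, so that $\rho_+=\rho_-=b\delta_0$. The masses $b/(1-\gamma)^2$ and $b/\gamma^2$ in Lemma~\ref{lem:division} agree at $\gamma=\frac12$, which gives $\lambda_1=4b$ and $G_2=1$. From level $1$ the resulting walk jumps by $(1,-1)$ with probability $(1-s)^2/(1+s)^2$, and otherwise makes one of the two upward jumps with equal probabilities. From level $2$ it makes each downward jump with probability $\frac12$.
\end{example}

\begin{remark}
The estimates \eqref{eq:two:bounds} give a rate of convergence that does not depend on $G$. Let $\theta=c/(1+c)$. The weighted arithmetic--geometric mean inequality gives $1+c\lambda_n\geq(1+c)\lambda_n^\theta$, while
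\[
 \pr(\tau_N<\tau_0)\leq\pr(\tau_N<\tau_0)^\theta\leq(\lambda_1\cdots\lambda_{N-1})^\theta.
\]
So the right-hand side of \eqref{eq:error}, which vanishes if $G_N=0$, is always at most $(1+c)^{1-N}$, where $c=(1-\re x)/4$.
\end{remark}

\begin{remark}
In the proof of part~(b), the highest power of $x$ in $D$ is $x^A$, and $u_{n-1}d_n$ contains $x$ only if $p_{n,4}>0$. Hence $A\leq\sum_{n=2}^{y-1}\ind_{p_{n,4}>0}$. The recurrence \eqref{eq:D} also shows that the exponents in $D_n$ lie between $-\lfloor n/2\rfloor$ and $\lfloor n/2\rfloor$, so $A,B\leq\lfloor(y-1)/2\rfloor$. Together with the bound on $B$ proved above, this recovers Theorem~1.2 of \cite{char}. We have not revisited the results of that paper on maximal representations and on other lattices.
\end{remark}

\end{document}
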